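\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Almost all matroids have unimodal $h^*$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Loera, Haws, and K\"oppe conjectured that every matroid base polytope has a
unimodal $h^*$-vector. We prove the conjecture for almost all matroids, for all
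but finitely many connected matroids of any given codegree, and for all but
finitely many $3$-connected planar graphs. More generally, we prove it for
connected matroids on $n$ elements with diameter at least $\varepsilon n$ and
codegree at most $\delta(\varepsilon)\sqrt n$. The main tool is a formula, valid
for every connected matroid, that expands the $h^*$-polynomial over standard
Young tableaux counted by peaks.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $M$ is a matroid of rank $r$ on $[n]$ with rank function $\rk$. Its
\emph{base polytope} $P=P(M)$ is the convex hull of the indicator vectors
$\be_B$ of its bases. Unless stated otherwise, $M$ is connected and $n\ge2$, so
that $\dim P=n-1$. With $\Ehr(t)=|tP\cap\Z^n|$, the \emph{$h^*$-polynomial} is
\[
  h^*(z)=\sum_k h^*_kz^k=(1-z)^n\sum_{t\ge0}\Ehr(t)z^t .
\]
For a uniform matroid, $P$ is a hypersimplex. In that case $h^*_k$ counts
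decorated ordered set partitions, by a conjecture of Early~\cite{Early} and a
theorem of Kim~\cite{Kim}. Jiang~\cite{Jiang} refined this formula by encoding
the face numbers of a triangulation in a symmetric function. We use symmetric
functions attached to arbitrary matroids to study the following problem.

\begin{conjecture}[De Loera--Haws--K\"oppe~\cite{DHK}]\label{conj}
The $h^*$-vector of every matroid base polytope is unimodal.
\end{conjecture}

Earlier work treats special families. These include matroids of rank
two~\cite{DHK,FJS,Fu}, some lattice path matroids~\cite{KMR}, wheels and
whirls~\cite{CaoFu}, and hypersimplices in an asymptotic range~\cite{Zhang}. For
general matroids, the second half of the $h^*$-vector is known to
decrease~\cite{APP,Ath,BL}. As far as we know, Conjecture~\ref{conj} has not
been established for a positive proportion of all matroids.

\subsection{Codegree and diameter}
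Write $x(S)=\sum_{e\in S}x_e$. A point $x\in\Z^n$ with $x([n])=tr$ lies in the
relative interior of $tP$ exactly when
\begin{equation}\label{eq:interior}
  x(S)\le t\rk(S)-1\qquad\text{for all }\varnothing\ne S\subsetneq[n].
\end{equation}

\begin{definition}
The \emph{codegree} $\kappa=\kappa(M)$ is the least $t\ge1$ for which such a
point exists. Equivalently, $\kappa=n-\deg h^*$. The \emph{diameter} $\diam(M)$
is the maximum of $|B\setminus B'|$ over all pairs of bases.
\end{definition}

\subsection{Tableaux and peaks}
Let $T$ be a standard Young tableau with $m\ge1$ boxes, of straight or skew
shape. An index $i<m$ is a \emph{descent} if $i+1$ lies in a lower row than $i$,
and an \emph{ascent} otherwise.

\begin{definition}
An index $1<i<m$ is a \emph{peak} if $i-1$ is an ascent and $i$ is a descent. It
is a \emph{valley} if $i-1$ is a descent and $i$ is an ascent, and a
\emph{slope} if it is neither. Let $p(T)$ be one more than the number of peaks.
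Let $t_p(\mu)$ be the number of standard tableaux $T$ of shape $\mu$ with
$p(T)=p$.
\end{definition}

Peaks and valleys alternate, so $T$ has at most $m+1-2p(T)$ slopes. In
particular $2p(T)\le m+1$.

\subsection{Main results}
Our first result confines every failure of unimodality to a window whose length
is proportional to the codegree, and rules it out when that window is short.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there are $C,\delta>0$ such that the following holds
for every connected matroid $M$ on $[n]$ with $\diam(M)\ge\varepsilon n$.
\begin{enumerate}
\item We have $h^*_{k-1}\le h^*_k$ for $1\le k\le n/2-C\kappa$.
\item If $\kappa\le\delta\sqrt n$, then the $h^*$-vector of $P(M)$ is unimodal.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Conjecture~\ref{conj} holds for
\begin{enumerate}
\item all but finitely many connected matroids of any given codegree;
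\item a proportion $1-o(1)$ of all matroids on $[n]$, as $n\to\infty$;
\item the cycle matroids of all but finitely many simple $3$-connected planar
graphs.
\end{enumerate}
\end{corollary}

These statements rest on our second result, which has no hypothesis on the
diameter or the codegree.

\begin{theorem}\label{thm:peak}
Let $M$ be a connected matroid on $[n]$. There are nonnegative integers $m_\mu$,
indexed by partitions, such that the numbers
\[
  \gamma_{j,p}=\sum_{|\mu|=n-1-j}m_\mu\,t_p(\mu)\qquad(0\le j\le n-2,\ p\ge1)
\]
satisfy
\begin{equation}\label{eq:peak}
  h^*(z)=(1-z)^{n-1}+\sum_{j,p}\gamma_{j,p}\,z^p
  \Big(\frac{1-z}2\Big)^{j}\Big(\frac{1+z}2\Big)^{n-j-2p}.
\end{equation}
Moreover,
\begin{equation}\label{eq:compare}
  \gamma_{j,p}\le\binom{j+2\kappa-1}{j}\sum_{i=0}^{\min(j,\kappa)}\gamma_{0,p+i}
  \qquad\text{and}\qquad
  \gamma_{j,p}\le 2^{n}n^{n-j}.
\end{equation}
\end{theorem}

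The terms of~\eqref{eq:peak} with $j=0$ are unimodal and symmetric about the
same point $n/2$. The inequalities~\eqref{eq:compare} let us treat the other
terms as a perturbation.

\begin{example}
For the uniform matroid $U_{2,4}$ we have $\gamma_{0,1}=\gamma_{0,2}=2$,
$\gamma_{1,1}=8$, and $\gamma_{2,1}=10$. With $u=(1-z)/2$ and $v=(1+z)/2$,
formula~\eqref{eq:peak} reads
\[
  1+2z+z^2=(1-z)^3+2zv^2+2z^2+8zuv+10zu^2 .
\]
\end{example}

We rely on two deep results. The positivity of $m_\mu$ comes from the theorem of
Larson and Stapledon~\cite{LS} on Schur classes of matroids. The two ends of the
$h^*$-vector are handled with the Lefschetz theorems of Adiprasito, Papadakis,
Petrotou, and Steinmeyer~\cite{APP}.

\begin{remark}
We do not settle Conjecture~\ref{conj} in full. Theorem~\ref{thm:main} does not
give unimodality for disconnected matroids, for matroids of diameter $o(n)$ such
as those of complete graphs, or when the codegree exceeds $\delta\sqrt n$.
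\end{remark}

\subsection*{Organization}
Section~\ref{sec:schur} defines and bounds the numbers $m_\mu$, and
Section~\ref{sec:peak} proves Theorem~\ref{thm:peak}. Sections~\ref{sec:ends}
and~\ref{sec:middle} prove Theorem~\ref{thm:main}.
Corollary~\ref{cor:main} is deduced in Section~\ref{sec:bounded}.

\section{Schur classes of matroids}\label{sec:schur}

We recall the Chow ring of the permutohedral variety $X_{[n]}$; see~\cite{BEST}.
It consists of the continuous functions $f$ on $\R^n$ that agree with an integer
polynomial $f_w$ on each chamber $y_{w(1)}\ge\dots\ge y_{w(n)}$, modulo the
ideal generated by $y_1,\dots,y_n$. For $f$ homogeneous of degree $n-1$,
\begin{equation}\label{eq:degree}
  \int f=\sum_{w\in S_n}\frac{f_w}{\prod_{i<n}(y_{w(i)}-y_{w(i+1)})}\in\Z .
\end{equation}
In any other degree $e$ we put $\int f=0$. The sum in~\eqref{eq:degree} is then
zero or a homogeneous polynomial of degree $e-n+1$.

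Each $\varnothing\ne S\subsetneq[n]$ gives a divisor
$D_S\cong X_S\times X_{[n]\setminus S}$. A piecewise linear $f$ with
$f(\be_{[n]})=0$ has class $\sum_Sf(\be_S)D_S$. Call a class, homogeneous or
not, \emph{effective} if it is a nonnegative combination of products
$D_{S_1}\cdots D_{S_k}$ with $k\ge0$ and $S_1\subsetneq\dots\subsetneq S_k$.
Call $f$ \emph{nef} if $\int fg\ge0$ for every effective $g$. Multiplication by
a convex piecewise linear function preserves effective classes, and hence nef
classes. This applies to
\[
  a=\max_e y_e\qquad\text{and}\qquad b=-\min_e y_e .
\]

Let $B(w)$ be the basis of $M$ that the greedy algorithm selects from the list
$w(1),\dots,w(n)$. On the chamber of $w$, define
\[
  s_\mu(M)=s_\mu(y_e:e\in B(w)),\qquad
  H_M=\prod_{e\in B(w)}\frac1{1-y_e},\qquad
  E_M=\prod_{e\in B(w)}(1+y_e),
\]
where $s_\mu$ is a Schur polynomial. The $s_\mu(M)$ are the Schur classes of the
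dual tautological class $\mathcal S_M^\vee$ of~\cite{BEST}. The next statement
was conjectured by Berget and Fink~\cite{BF}.

\begin{theorem}[Larson--Stapledon~\cite{LS}]\label{thm:LS}
For every matroid $M$ on $[n]$, connected or not, and every partition $\lambda$
of $n-1$, we have $\int s_\lambda(M)\ge0$.
\end{theorem}

The restriction of $s_\mu(M)$ to $D_S$ is
$\sum c^\mu_{\mu'\mu''}\,s_{\mu'}(M|S)\otimes s_{\mu''}(M/S)$, with
Littlewood--Richardson coefficients. Iterating this and applying
Theorem~\ref{thm:LS} to minors shows that every $s_\mu(M)$ is nef. So are the
products of these classes with one another and with powers of $a$ and $b$.

\begin{lemma}\label{lem:effective}
The classes $H_M^\kappa-\frac1{1-a}$ and $E_M^\kappa-\frac1{1-b}$ are effective.
\end{lemma}

\begin{proof}
Let $\rho$ be the rank function of an integer polymatroid on $[n]$, with base
polytope $P(\rho)$. Let $x(w)$ be the greedy vertex, so that
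$x_{w(i)}(w)=\rho(\{w(1),\dots,w(i)\})-\rho(\{w(1),\dots,w(i-1)\})$. Put
$H(\rho)=\prod_e(1-y_e)^{-x_e(w)}$. This is continuous, and its restriction to
$D_S$ is $H(\rho|S)\otimes H(\rho/S)$.

Suppose $\rho(\{e\})\ge1$, and let
$\rho'(S)=\min\{\rho(S),\rho(S\cup\{e\})-1\}$. This is the polymatroid with
$P(\rho')+\be_e=P(\rho)\cap\{x_e\ge1\}$. The function $\rho-\rho'$ is monotone,
takes values in $\{0,1\}$, vanishes on $\varnothing$, and equals $1$ on sets
containing $e$. So on each chamber the two greedy vertices differ by one unit
vector. Hence $H(\rho')=(1-\ell)H(\rho)$, where $\ell$ is piecewise linear with
$\ell(\be_S)=\rho(S)-\rho'(S)$. Since $\ell$ and $\ell-y_e$ have the same class,
\begin{equation}\label{eq:step}
  H(\rho)-H(\rho')=\sum_{S\not\ni e}\big(\rho(S)-\rho'(S)\big)\,D_S\,H(\rho).
\end{equation}
Finitely many such steps lead from $\rho$ to the zero function, for which $H=1$.
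By induction on $n$, both $H(\rho)$ and the difference~\eqref{eq:step} are
therefore effective.

Now let $q$ be an interior lattice point of $\kappa P$, and put $v=q-\be_1$.
By~\eqref{eq:interior}, $v\ge0$ and $v+\be_i\in\kappa P$ for all $i$. Start from
$\rho=\kappa\rk$, for which $H(\rho)=H_M^\kappa$, and perform the step above
$v_e$ times at each $e$. The final base polytope is
$\{x\ge0:x+v\in\kappa P\}$. This is the standard simplex, for which $H=1/(1-a)$.
The first claim follows by summing~\eqref{eq:step}.

The dual matroid $M^*$ also has codegree $\kappa$. The involution $y\mapsto-y$
preserves effective classes and sends $a$ to $b$. It sends $H_{M^*}$ to
$\prod_{e\notin B(w)}(1+y_e)^{-1}$, which has the same class as $E_M$. This
gives the second claim.
\end{proof}

\begin{proposition}\label{prop:m}
The integers
\[
  m_\mu:=\int\frac{s_\mu(M)}{(1-a)(1-b)}
\]
satisfy $0\le m_\mu\le\int s_\mu(M)\,(H_ME_M)^\kappa$.
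\end{proposition}

\begin{proof}
The lower bound holds because the integrand is nef. For the upper bound, write
\[
  (H_ME_M)^\kappa-\frac1{(1-a)(1-b)}
  =\frac1{1-b}\Big(H_M^\kappa-\frac1{1-a}\Big)
  +H_M^\kappa\Big(E_M^\kappa-\frac1{1-b}\Big).
\]
After multiplication by $s_\mu(M)$, each summand is a nef class times an
effective class.
\end{proof}

Note that $m_\lambda=\int s_\lambda(M)$ when $|\lambda|=n-1$.

\section{The peak expansion}\label{sec:peak}

By the Pieri rules,
\begin{equation}\label{eq:pieri}
  s_\mu(M)\,(H_ME_M)^t=\sum_\lambda N_t(\lambda/\mu)\,s_\lambda(M),
\end{equation}
where $N_t(\lambda/\mu)$ counts the ways to build $\lambda$ from $\mu$ by adding
$2t$ possibly empty strips, alternately vertical and horizontal. Number the
boxes strip by strip, going down each vertical strip and rightwards along each
horizontal one. This gives
\[
  N_t(\lambda/\mu)=\sum_T\Omega(T,t),
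\]
summed over the standard tableaux of shape $\lambda/\mu$. Here $\Omega(T,t)$
counts the ways to cut the entries of $T$ into $2t$ consecutive, possibly empty
runs, where the odd-numbered runs contain only descents and the even-numbered
runs contain only ascents.

Suppose $T$ has $m\ge1$ boxes. If $i$ is a peak, then $i-1$ and $i+1$ cannot
both lie in the union of runs $2s-1$ and $2s$. Hence
\begin{equation}\label{eq:omega}
  \Omega(T,t)\le\binom{m+2t-1}{m},\qquad\text{and}\qquad
  \Omega(T,t)=0\ \text{ if }p(T)>t .
\end{equation}
The cuts are enriched $P$-partitions of a labeled chain, so a theorem of
Stembridge~\cite[Theorem~4.1]{Ste} gives
\begin{equation}\label{eq:stembridge}
  \sum_{t\ge0}\Omega(T,t)z^t=\frac12\Big(\frac{1+z}{1-z}\Big)^{m+1}
  \Big(\frac{4z}{(1+z)^2}\Big)^{p(T)} .
\end{equation}

The next lemma is a symmetric variant of the exceptional Hirzebruch--Riemann--Roch
formula of~\cite{BEST}. The substitution in its proof appears in the work of
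Eur, Larson, and Spink~\cite{ELS} on delta-matroids.

\begin{lemma}\label{lem:HRR}
For all $t\ge0$, we have
$2^{n-1}\Ehr(t)=\sum_\mu m_\mu N_t(\mu/\varnothing)$. In particular
$m_\varnothing=2^{n-1}$.
\end{lemma}

\begin{proof}
The braid fan refines the normal fan of $P$, so Brion's formula~\cite{Bri} reads
\[
  \sum_{x\in tP\cap\Z^n}\xi^x
  =\sum_{w\in S_n}\frac{\prod_{e\in B(w)}\xi_e^{\,t}}
  {\prod_{i<n}(1-\xi_{w(i+1)}/\xi_{w(i)})}.
\]
Substitute $\xi_e=(1+y_e)/(1-y_e)$. Then
$1-\xi_f/\xi_e=2(y_e-y_f)/\big((1+y_e)(1-y_f)\big)$. On the chamber of $w$ we
have $a=y_{w(1)}$ and $b=-y_{w(n)}$. The right-hand side thus becomes
\[
  2^{1-n}\prod_e(1-y_e^2)\sum_{w\in S_n}
  \frac{f_w}{\prod_{i<n}(y_{w(i)}-y_{w(i+1)})},
  \qquad f=\frac{(H_ME_M)^t}{(1-a)(1-b)}.
\]
Taking constant terms gives $\Ehr(t)=2^{1-n}\int f$. Now
apply~\eqref{eq:pieri}. The last assertion is the case $t=0$.
\end{proof}

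\begin{proof}[Proof of Theorem~\ref{thm:peak}]
Multiply the identity of Lemma~\ref{lem:HRR} by $2^{1-n}(1-z)^nz^t$ and sum over
$t$. The empty partition contributes $(1-z)^{n-1}$. By~\eqref{eq:stembridge}, a
tableau of shape $\mu$ with $|\mu|=n-1-j\ge1$ and $p(T)=p$ contributes
\[
  m_\mu\,2^{-n}(4z)^p(1-z)^j(1+z)^{n-j-2p}.
\]
This proves~\eqref{eq:peak}.

The first inequality in~\eqref{eq:compare} is trivial for $j=0$, so let $j\ge1$
and $m=n-1-j$. Proposition~\ref{prop:m} and~\eqref{eq:pieri} give
$m_\mu\le\sum_{|\lambda|=n-1}m_\lambda N_\kappa(\lambda/\mu)$.
By~\eqref{eq:omega}, it follows that
\[
  \gamma_{j,p}\le\binom{j+2\kappa-1}{j}\sum_{|\lambda|=n-1}m_\lambda\,
  |\mathcal U_\lambda| .
\]
Here $\mathcal U_\lambda$ is the set of standard tableaux $U$ of shape $\lambda$
whose first $m$ entries form a tableau with $p-1$ peaks and whose last $j$
entries form a skew tableau with at most $\kappa-1$ peaks. The only other
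possible peaks of $U$ are $m$ and $m+1$, and they cannot both occur. Thus
$0\le p(U)-p\le\kappa$, and clearly also $p(U)-p\le j$. This gives the first
inequality.

For the second, let $\ell=s_{(1)}(M)$, the support function of $P$. The function
$ra-\ell$ is nonnegative and vanishes at $\be_{[n]}$, so its class is effective.
Since $\ell^m=\sum_{|\mu|=m}\sum_pt_p(\mu)s_\mu(M)$, we obtain
\[
  \sum_p\gamma_{j,p}=\int\frac{\ell^m}{(1-a)(1-b)}
  \le r^m\int\frac{a^m}{(1-a)(1-b)}\le n^m\,m_\varnothing .\qedhere
\]
\end{proof}

\section{The two ends of the $h^*$-vector}\label{sec:ends}

Every lattice point $x$ of $tP$ is a sum of $t$ vectors $\be_B$. That is, $P$
has the integer decomposition property. We call such a list of bases a
\emph{decomposition} of $x$. An interior lattice point of $tP$ is
\emph{minimal} if it is not the sum of a lattice point of $P$ and an interior
lattice point of $(t-1)P$.

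\begin{theorem}[\cite{APP}]\label{thm:APP}
Let $P$ be a $d$-dimensional lattice polytope with the integer decomposition
property.
\begin{enumerate}
\item We have $h^*_{\lfloor(d+1)/2\rfloor}\ge\dots\ge h^*_d$.
\item If $tP$ has no minimal interior lattice point for any $t>s$, then
$h^*_0\le\dots\le h^*_{\lfloor(d+1-s)/2\rfloor}$.
\end{enumerate}
\end{theorem}

For matroids, part (1) also follows from~\cite{Ath,BL}. To use part (2) we bound
the degrees of the minimal points. Let $\varrho=\min(r,n-r)$.

\begin{proposition}\label{prop:minimal}
If $tP$ has a minimal interior lattice point, then $t\le n-(\varrho-1)/3$.
Consequently $h^*_0\le\dots\le h^*_{\lfloor(\varrho-1)/6\rfloor}$.
\end{proposition}

\begin{proof}
Let $x$ be such a point. The \emph{span} of a collection of bases is the
smallest face of $P$ containing them. Each decomposition of $x$ spans $P$. By
minimality,
\begin{equation}\label{eq:irred}
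  \text{no member of a decomposition of $x$ lies in the span of the others.}
\end{equation}
So if the members are listed in any order, each one raises the dimension of the
span.

Among all decompositions and orderings, choose an initial segment
$B_1,\dots,B_s$ whose span $F$ has $\dim F\ge3(s-1)/2$, with $s$ as large as
possible. The value $s=1$ is always allowed. The other $t-s$ bases each raise
the dimension, so $\dim F\le(s-1)+(n-t)$. It follows that $s-1\le2(n-t)$ and
$\dim F\le3(n-t)$. It now suffices to prove $\varrho\le\dim F+1$.

Consider any decomposition that begins with $B_1,\dots,B_s$, and call its other
members \emph{late}. By the maximality of $s$, adjoining one late basis to $F$
raises the dimension by exactly $1$, and adjoining two raises it by exactly $2$.

Every face is the base polytope of a matroid on $[n]$ with $n-\dim$ connected
components, and a larger face has a coarser partition into components. The
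components of $F$ with more than one element have total rank at most $\dim F$
and total corank at most $\dim F$. Suppose $\varrho\ge\dim F+2$. Then the
matroid of $F$ has two coloops $i,i'$ and two loops $j,j'$.

Since $x$ is interior, some late basis $A$ omits $i$, and some late basis $A'$
contains $j$. If $i\in A'$, the symmetric exchange property gives
$f\in A\setminus A'$ such that $A+i-f$ and $A'-i+f$ are bases. We then replace
$A,A'$ by these two, which leaves the sum unchanged. In either case we obtain a
late basis $B$ with $i\notin B$ and $j\in B$.

The span of $F$ and $B$ arises by merging exactly two components of $F$. Neither
$x_i$ nor $x_j$ is constant on it, so these components are $\{i\}$ and $\{j\}$.
Hence $B-j+i$ lies in $F$. Also $i'\in B$ and $j'\notin B$. We may therefore
repeat the exchange argument without changing $B$, and obtain a late basis $B'$
with $i'\notin B'$ and $j'\in B'$. By the same reasoning, $B'$ merges only
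$\{i'\}$ and $\{j'\}$, so $i\in B'$ and $j\notin B'$.

The span of $F$, $B$, and $B'$ has dimension $\dim F+2$, so $\{i,j\}$ is one of
its components. Thus $B'-i+j$ is a basis. Replacing $B,B'$ by $B-j+i$ and
$B'-i+j$ gives a decomposition of $x$ with a late basis in $F$. This
contradicts~\eqref{eq:irred}.

The last assertion now follows from Theorem~\ref{thm:APP}(2) with $d=n-1$.
\end{proof}

\section{The middle of the $h^*$-vector}\label{sec:middle}

\subsection{Removing peaks}
The following lemma will show that the terms of~\eqref{eq:peak} with very many
peaks are negligible.

\begin{lemma}\label{lem:refill}
For every $\theta>0$ there are constants $L,A$ such that, for all large $n$, all
partitions $\mu$ of size $m<n$, and all $p$ with $\theta n\le p\le(m+1)/2$,
\[
  t_p(\mu)\le A\,\frac{m+2-2p}{n}\cdot\frac1L\sum_{i=1}^Lt_{p-i}(\mu).
\]
\end{lemma}

\begin{proof}
Fix $L$ large in terms of $\theta$. Divide the entries into consecutive
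\emph{blocks} of length $L$, leaving fewer than $L$ entries over. A peak $i$ is
\emph{internal} if $i-1$ and $i+1$ lie in the same block. Each boundary of a
block is straddled by at most one peak. So a tableau $T$ with $p(T)=p$ has at
least $\theta n/2$ internal peaks. It therefore has at least $\theta n/(4L)$
\emph{rich} blocks, meaning blocks with at least $\theta L/4$ internal peaks.

Every skew shape with $L$ boxes has a standard tableau with at most $\sqrt L$
peaks. For a straight shape, fill the diagonal hooks one at a time, first down
the leg and then along the arm. There are at most $\sqrt L$ hooks, and peaks
occur only between consecutive hooks. A skew Schur function is a nonnegative sum
of Schur functions. Expanding in fundamental quasisymmetric functions, we see
that the skew shape admits every descent set that occurs for one of these
straight shapes.

Choose a rich block of $T$ and refill its boxes in this way, obtaining $T'$. The
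peaks that straddle the two boundaries of the block change in number by at most
$2$. So $p(T')=p-i$ with $1\le i\le L$. The refilled block contains a slope, as
otherwise it would have at least $(L-3)/2$ peaks. Since $T'$ has at most
$m+1-2p+2L$ slopes, it arises from at most $(m+1-2p+2L)\,L!$ pairs consisting of
a tableau and a block. Double counting gives
\[
  \frac{\theta n}{4L}\,t_p(\mu)\le(m+1-2p+2L)\,L!\sum_{i=1}^Lt_{p-i}(\mu),
\]
and the lemma follows.
\end{proof}

\subsection{Krawtchouk polynomials}
For integers $0\le l\le N/2$ and $0\le x\le N$, put $D=N/2-l$ and
\[
  \varphi_x=\varphi_x(l,N)=\binom Nl^{-1}[z^l]\,(1-z)^x(1+z)^{N-x}.
\]
This is the expectation of $\sigma_1\cdots\sigma_x$ for a uniformly random
$\sigma\in\{\pm1\}^N$ with exactly $l$ negative entries. Thus $|\varphi_x|\le1$.
Multiplying by $\sum_i\sigma_i=2D$ gives the classical recurrence
\begin{equation}\label{eq:rec}
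  (N-x)\varphi_{x+1}=2D\varphi_x-x\varphi_{x-1}.
\end{equation}
In particular $\varphi_1=2D/N$ and $\varphi_2=(4D^2-N)/(N(N-1))$. The following
estimates are standard.

\begin{lemma}\label{lem:kraw}
\leavevmode
\begin{enumerate}
\item If $x\le D^2/N$, then $\varphi_x\ge0$.
\item If $q=N-x>0$, then $|\varphi_x|\le\big(2D/q+\sqrt{x/q}\big)^x$.
\item If $x$, $N-x$, and $l$ are all at least $\zeta N$, where $\zeta>0$, then
$|\varphi_x|\le(N+1)(1-\zeta/2)^{\zeta N/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume $D>0$. If $\varphi_x/\varphi_{x-1}\ge D/N$ and
$x\le D^2/N$, then~\eqref{eq:rec} gives
$\varphi_{x+1}/\varphi_x\ge(2D-xN/D)/N\ge D/N$. Now use induction.

For (2), the number $\Lambda=2D/q+\sqrt{x/q}$ satisfies
$q\Lambda^2\ge2D\Lambda+x$. So~\eqref{eq:rec} gives $|\varphi_i|\le\Lambda^i$
for all $i\le x$, by induction on $i$.

For (3), let $R=l/(N-l)\in[\zeta,1]$. Then $\binom NlR^l$ is the largest term of
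$(1+R)^N$. On the circle $|z|=R$, both $|1-z|$ and $|1+z|$ are at most $1+R$,
and one of them is at most $\sqrt{1+R^2}\le(1+R)\sqrt{1-\zeta/2}$. Apply
Cauchy's estimate.
\end{proof}

\subsection{First and second differences}
Fix $\varepsilon>0$ and assume $\diam(M)\ge\varepsilon n$. We also assume that
$\kappa\le\delta_0n$ and $n\ge n_0$, where $\delta_0$ is small and $n_0$ is
large in terms of $\varepsilon$. The letter $C$ denotes positive constants that
depend only on $\varepsilon$.

Fix $\nu\in\{1,2\}$ and an integer $k$ with $\varepsilon n/7\le k\le(n+\nu)/2$.
For $1\le p\le k$, put
\[
  D=\frac{n+\nu}2-k,\qquad N_p=n+\nu-2p=2(D+k-p),\qquad
  W_p=2^{-N_p}\binom{N_p}{k-p}.
\]
A \emph{pair} is an index $(j,p)$ in~\eqref{eq:peak} with $p\le k$ and
$n-j-2p\ge0$. Let $g_{j,p}=\gamma_{j,p}W_p$ and $G=\sum_{p\le k}g_{0,p}$.
By~\eqref{eq:peak},
\begin{equation}\label{eq:diff}
  2^{-\nu}[z^k]\,(1-z)^\nu h^*(z)
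  =\sum_{(j,p)}g_{j,p}\,\varphi_{j+\nu}(k-p,N_p)+O(2^n).
\end{equation}
A direct computation gives
\[
  \frac{W_p}{W_{p-1}}=\frac{4(k-p+1)(2D+k-p+1)}{(N_p+1)(N_p+2)}
  =\frac{(N_p+2)^2-4D^2}{(N_p+1)(N_p+2)}.
\]
Since $N_p\le2n$, it follows that
\begin{equation}\label{eq:W}
  \frac{k-p}{n}\le\frac{W_p}{W_{p-1}}\le
  \min\Big\{2,\ \frac{4(k-p+1)}{N_p+2}\Big\}.
\end{equation}

\begin{lemma}\label{lem:G}
We have $G\ge C^{-n}n^{\varepsilon n}$.
\end{lemma}

\begin{proof}
Choose bases $B,B'$ such that $S=B\setminus B'$ has at least $\varepsilon n$
elements. Every subset of $S$ extends to a basis using only elements of $B'$. So
the lattice points of $tP$ project onto $\{0,\dots,t\}^S$, and
$\Ehr(t)\ge(t+1)^{\varepsilon n}$.

Take $t=\lfloor\varepsilon n/14\rfloor$ and $\delta_0\le\varepsilon/14$, so that
$t+\kappa\le k$. The polynomial that multiplies $\gamma_{j,p}$
in~\eqref{eq:peak} is divisible by $z^p$, and the absolute values of its
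coefficients sum to at most $1$. The coefficients of $(1-z)^{-n}$ up to degree
$t$ are at most $4^n$. Together with~\eqref{eq:compare}, this gives
\[
  \Ehr(t)\le4^n\Big(2^n+\sum_j\sum_{p\le t}\gamma_{j,p}\Big)
  \le C^n\Big(1+\sum_{p\le k}\gamma_{0,p}\Big).
\]
Finally, $W_p\ge2^{-n}$ for all $p\le k$.
\end{proof}

Let $\sigma(j,p)=\min\{k-p,\ n-j-2p\}$. Given $\eta>0$, call a pair
\emph{regular} if $\sigma(j,p)\ge\eta n$. Call a quantity \emph{negligible} if
its absolute value is at most $e^{-n/C}G$.

\begin{proposition}\label{prop:regular}
There is $\eta=\eta(\varepsilon)>0$ such that, for $\delta_0$ small and $n_0$
large, the following hold.
\begin{enumerate}
\item For every $j$, the sum of $g_{j,p}$ over the regular pairs $(j,p)$ is at
most
\[
  \binom{j+2\kappa-1}{j}(4/\eta)^{\min(j,\kappa)}\,G .
\]
\item The sum of $g_{j,p}$ over all irregular pairs is negligible.
\end{enumerate}
\end{proposition}

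\begin{proof}
Let $L,A$ be as in Lemma~\ref{lem:refill} for $\theta=\varepsilon/20$. Choose
$\eta\le\theta/3$ such that $2^{L+2}A\cdot3\eta\le1/2$, and take
$\delta_0\le\eta/2$.

(1) If $(j,p)$ is regular and $i\le\kappa$, then $k-p-i\ge\eta n/2$.
So~\eqref{eq:W} gives $W_p\le(2/\eta)^iW_{p+i}$. Multiply the first inequality
in~\eqref{eq:compare} by $W_p$ and sum over $p$.

(2) Let $(j,p)$ be irregular. Suppose first that $p<2\theta n$. Then
$k-p>\eta n$, so $n-j-2p<\eta n$, and hence $n-j<\varepsilon n/4$.
By~\eqref{eq:compare}, $g_{j,p}\le2^nn^{\varepsilon n/4}$. This is negligible by
Lemma~\ref{lem:G}.

Now consider any pair with $p\ge\theta n$. Summing Lemma~\ref{lem:refill} with
the weights $m_\mu$ gives
\[
  \gamma_{j,p}\le A\,\frac{n-j-2p+1}{n}\max_{1\le i\le L}\gamma_{j,p-i}.
\]
By~\eqref{eq:W},
$W_p/W_{p-i}\le2^L\min\{1,\,4(k-p+1)/(N_p+2)\}$ for $1\le i\le L$. Since
$n-j-2p+1\le N_p+2$, we obtain
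\[
  g_{j,p}\le2^{L+2}A\,\frac{\sigma(j,p)+1}{n}\max_{1\le i\le L}g_{j,p-i}.
\]
The factor in front of the maximum is at most $1/2$ when $\sigma(j,p)<2\eta n$.

Start from an irregular pair with $p\ge2\theta n$, and apply this inequality
repeatedly until $\sigma\ge2\eta n$. A step from $p$ to $p-i$ raises $\sigma$ by
at least $i$ and at most $2L$. So $p\ge\theta n$ before every step, and there
are at least $\eta n/(2L)$ steps. We end at a regular pair. By (1),
\[
  g_{j,p}\le2^{-\eta n/(2L)}\binom{n+2\kappa}{2\kappa}(4/\eta)^\kappa\,G .
\]
Now
\begin{equation}\label{eq:loss}
  \binom{n+2\kappa}{2\kappa}(4/\eta)^\kappa\le e^{\tau(\delta_0)n},
  \qquad\text{where }\tau(\delta_0)\to0\text{ as }\delta_0\to0 .
\end{equation}
So $g_{j,p}$ is negligible if $\delta_0$ is small. There are at most $n^2$
pairs.
\end{proof}

Call a regular pair \emph{critical} if $j\ge1$ and $D^2\le(j+\nu)(n+2)$.

\begin{proposition}\label{prop:critical}
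There are constants $C_1,C_2$, depending only on $\varepsilon$, such that the
following holds for $\delta_0$ small and $n_0$ large. If
$C_1\kappa\le\max\{D,\sqrt n\}$, then
\[
  \sum_{(j,p)\ \mathrm{critical}}g_{j,p}\,|\varphi_{j+\nu}(k-p,N_p)|
  \le C_2\,\kappa\,n^{-(\nu+1)/2}\,G .
\]
\end{proposition}

\begin{proof}
For a critical pair we have $N_p-(j+\nu)\ge\eta n$, $j+\nu\le3j$, and
$D\le3\sqrt{jn}$. So Lemma~\ref{lem:kraw}(2) gives
$|\varphi_{j+\nu}|\le(C\sqrt{j/n})^{j+\nu}$. Also
$\binom{j+2\kappa-1}{j}\le(2e(j+\kappa)/j)^j$. By
Proposition~\ref{prop:regular}(1), there is $C_0=C_0(\varepsilon)$ such that the
critical pairs with a given $j$ contribute at most
\[
  \big(C_0\sqrt{j/n}\big)^{\nu}\,\omega_j^{\,j}\,G,
  \qquad\text{where }\omega_j=C_0\,\frac{j+\kappa}{\sqrt{jn}} .
\]
Let $\zeta=(4C_0)^{-2}$ and $C_1=12C_0$. If some critical pair has first index
$j$, then the hypothesis gives $C_1\kappa\le3\sqrt{jn}$. So $\omega_j\le1/2$
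provided that $j\le\zeta n$. We also have $\omega_j\le2C_0\kappa\sqrt{j/n}$. The
range $j\le\zeta n$ therefore contributes at most
\[
  \sum_{j\ge1}\big(C_0\sqrt{j/n}\big)^{\nu}\cdot2C_0\kappa\sqrt{j/n}\cdot
  2^{1-j}\,G\le C\kappa\,n^{-(\nu+1)/2}\,G .
\]
For $j>\zeta n$, Lemma~\ref{lem:kraw}(3) gives $|\varphi_{j+\nu}|\le e^{-n/C}$,
with $C$ independent of $\delta_0$. By Proposition~\ref{prop:regular}(1)
and~\eqref{eq:loss}, this range is negligible once $\delta_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Delta_k=h^*_k-h^*_{k-1}$.

(1) By enlarging $C$, we make the statement vacuous unless $\kappa\le\delta_0n$
and $n\ge n_0$. Since $\varrho\ge\diam(M)\ge\varepsilon n$,
Proposition~\ref{prop:minimal} gives $\Delta_k\ge0$ for $k\le\varepsilon n/7$.

For larger $k$, apply~\eqref{eq:diff} with $\nu=1$, and suppose
$D\ge C_1\kappa$. The pairs with $j=0$ contribute at least $2DG/(n+2)$. The
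irregular pairs with $j\ge1$ and the error term are negligible. A regular pair
with $j\ge1$ that is not critical has $j+1<D^2/(n+2)\le D^2/N_p$, so its
contribution is nonnegative by Lemma~\ref{lem:kraw}(1). By
Proposition~\ref{prop:critical},
\[
  \frac{\Delta_k}{2G}\ge\frac{2D}{n+2}-\frac{C_2\kappa}{n}-e^{-n/C}.
\]
This is positive if $D\ge C\kappa$ for a large enough $C$, which proves (1).

(2) Let $\kappa\le\delta\sqrt n$. Since $\kappa\ge1$, a small $\delta$ forces
$n\ge n_0$, $\kappa\le\delta_0n$, and $C_1\kappa\le\sqrt n$.
Apply~\eqref{eq:diff} with $\nu=2$ and $0\le D\le\sqrt{\eta n}/2$. Every regular
pair with $j\ge1$ is then critical. A regular pair with $j=0$ has
$N_p\ge2\eta n\ge8D^2$, and hence
\[
  \varphi_2=\frac{4D^2-N_p}{N_p(N_p-1)}\le-\frac1{2(n+2)} .
\]
By Proposition~\ref{prop:regular}(2), these pairs have total weight at least
$G/2$. Therefore
\[
  \frac{\Delta_k-\Delta_{k-1}}{4G}\le-\frac1{4(n+2)}
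  +\frac{C_2\kappa}{n^{3/2}}+e^{-n/C},
\]
which is negative for small $\delta$. So $\Delta_k<\Delta_{k-1}$ whenever
\[
  \frac n2+1-\frac{\sqrt{\eta n}}2\le k\le\frac n2+1 .
\]
For small $\delta$, this range contains every $k$ with
$n/2-C\kappa<k\le n/2+1$. We have $\Delta_k\ge0$ for $k\le n/2-C\kappa$ by (1),
and $\Delta_k\le0$ for $k\ge\lfloor n/2\rfloor+1$ by Theorem~\ref{thm:APP}(1).
Hence a negative $\Delta_k$ is never followed by a positive one, and the
$h^*$-vector is unimodal.
\end{proof}

\section{Matroids of bounded codegree}\label{sec:bounded}

\begin{lemma}\label{lem:diam}
Every connected matroid satisfies $\diam(M)\ge n/\kappa$.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_\kappa$ be a decomposition of an interior lattice point $x$ of
$\kappa P$. Then $1\le x_e\le\kappa-1$ for all $e$, and
\[
  \sum_{i\ne j}|B_i\setminus B_j|=\sum_ex_e(\kappa-x_e)\ge n(\kappa-1).
\]
The sum on the left has $\kappa(\kappa-1)$ terms.
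\end{proof}

The right-hand side of~\eqref{eq:interior} is submodular on crossing pairs of
sets. By a theorem of Fujishige~\cite{Fuj}, the system~\eqref{eq:interior} with
$x([n])=tr$ has an integer solution whenever it has a real one. This happens
exactly when every partition $[n]=S_1\sqcup\dots\sqcup S_p$ with $p\ge2$
nonempty parts satisfies
\begin{equation}\label{eq:partition}
  t\Big(\sum_{i}\rk(S_i)-r\Big)\ge p,
\end{equation}
both for $M$ and for $M^*$.

\begin{lemma}\label{lem:dense}
Let $M$ be any matroid on $[n]$ with $0.4n\le r\le0.6n$. If at least $90\%$ of
the $r$-subsets of $[n]$ are bases, then $M$ is connected and $\kappa\le8$.
\end{lemma}

\begin{proof}
Fix $\varnothing\ne S\subsetneq[n]$, and choose $e\in S$ and $f\notin S$. The
proportion of $r$-subsets $R$ that contain exactly one of $e,f$ is
$2r(n-r)/(n(n-1))\ge0.48$. Swapping $e$ and $f$ changes $|R\cap S|$, so at least
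half of these have $|R\cap S|\ne\rk(S)$. Hence at least $14\%$ of the bases have
$|B\cap S|\le\rk(S)-1$. The average $y$ of the vectors $\be_B$ therefore
satisfies $y(S)\le\rk(S)-1/8$ for every such $S$. So $M$ is connected, and $8y$
is a real solution of~\eqref{eq:interior} with $t=8$.
\end{proof}

\begin{lemma}\label{lem:planar}
The cycle matroid of a simple $3$-connected planar graph has $\kappa\le5$.
\end{lemma}

\begin{proof}
The planar dual is again simple and $3$-connected, so it suffices to
check~\eqref{eq:partition} for $M$ with $t=5$. Splitting the parts into
connected subgraphs does not change the left-hand side, so we may assume that
the parts are connected. We may also assume $p\ge3$, since
$\rk(S_1)+\rk(S_2)-r\ge1$ when $p=2$. Let $d_v$ be the number of parts that meet
the vertex $v$. Then
\[
  \sum_i\rk(S_i)-r=\sum_v(d_v-1)-p+1 .
\]
Call $v$ \emph{shared} if $d_v\ge2$. A part consisting of one edge has two
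shared vertices. By $3$-connectivity, every larger part has at least three.

Let each shared vertex distribute a charge of $d_v-1$ among its parts. If
$d_v\ge3$, it can give $2/3$ to each. If $d_v=2$, then at most one of its parts
is a single edge, because $v$ has degree at least $3$. It can then give $3/5$ to
a single edge and $2/5$ to a larger part. Every part receives at least $6/5$, so
$\sum_i\rk(S_i)-r\ge p/5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1), fix $\kappa$. By Lemma~\ref{lem:diam}, Theorem~\ref{thm:main}(2)
applies with $\varepsilon=1/\kappa$ as soon as $n$ is large.

For (2), a proportion $1-o(1)$ of the matroids on $[n]$ have rank between $0.4n$
and $0.6n$, by Lowrance, Oxley, Semple, and Welsh~\cite{LOSW}. For a proportion
$1-o(1)$, the fraction of $r$-subsets that are not bases is $O((\log n)^3/n)$,
by Pendavingh and van der Pol~\cite{PvdP}. Now apply Lemma~\ref{lem:dense} and
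(1).

Part (3) follows from Lemma~\ref{lem:planar} and (1).
\end{proof}

\end{document}
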